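\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\sn}{\mathfrak{sn}}
\newcommand{\non}{\mathsf{non}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dom}{\mathsf{dom}}
\newcommand{\ord}{\mathsf{ord}}
\newcommand{\IF}{\mathsf{IF}}
\newcommand{\rest}{{\restriction}}
\newcommand{\cat}{{}^\frown}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\bP}{\boldsymbol{\Pi}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[The smallest set on which analytic and coanalytic sets differ]
{On the smallest set of reals on which analytic and coanalytic sets differ}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Zapletal's conjecture that $\sn\leq\non(\M)$. Assuming CH, we
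also characterize the continuous images of $\sigma$-sets and find a
$\sigma$-set on which the projective hierarchy does not collapse.
\end{abstract}

\maketitle

\section{Introduction}

This paper settles a conjecture of Zapletal on analytic subsets of small
sets of reals and improves results of Miller from \cite{Hodge} and
\cite{Rel}.

A set of reals is a subset of a space homeomorphic to $2^\omega$. For
such a set $X$ and a pointclass $\Gamma$ put
$\Gamma(X)=\{A\cap X: A\in\Gamma\}$. The least size of a nonmeager set of
reals is denoted by $\non(\M)$.

\begin{definition}
The Souslin number is
$$\sn=\min\{|X| : X\subseteq 2^\omega \ \&\ \bS^1_1(X)\neq\bP^1_1(X)\}.$$
Its weak version is
$$\sn^*=\min\{|X| : X\subseteq 2^\omega \ \&\
\bS^1_1(X)\neq\mathrm{Borel}(X)\}.$$
\end{definition}

Clearly $\sn^*\leq\sn$. Zapletal \cite[Appendix C]{Zap} showed that
$\mathfrak b\leq\sn$, and Miller \cite{Rel} showed that this inequality
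can be strict. On the evidence of his results about iterations of
definable forcings, Zapletal conjectured that $\sn\leq\non(\M)$. The
conjecture is recorded in \cite[\S6]{Hodge}, where Miller proves
$\sn^*\leq\non(\M)$ and leaves the full statement open. We know of no
later progress. We prove the conjecture, in ZFC, as Theorem \ref{main}.

\begin{definition}
The Borel order $\ord(X)$ is the least $\xi\leq\omega_1$ such that every
relatively Borel subset of $X$ is in $\bS^0_\xi(X)$. A set $X$ is a
$\sigma$-set if $\ord(X)\leq2$.
\end{definition}

Rec{\l}aw proved that $\ord(X)=\omega_1$ if $X$ can be mapped onto the
reals (see \cite[\S3]{Book}). Under CH we show that this is the only
obstacle to being a continuous image of a $\sigma$-set (Theorem
\ref{char}).

Mauldin asked whether a set of countable Borel order can have a
relatively analytic subset which is not relatively Borel
\cite[Problem 7.8]{Prob}. Miller \cite{Rel} proved this consistent by
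iterating a forcing that makes $\bP^0_3$ sets relatively $\bS^0_3$. In
Theorem \ref{sigma} we get an example from CH alone. It has the optimal
order $2$, and its projective hierarchy is proper at every level.

We rely on Steel's tagged trees \cite{Steel}, which were applied to
special sets of reals under CH by Miller \cite{Proj}. We present them in
the language of Baire category.

Let $S$ be the set of nonempty finite sequences of natural numbers. The
sequences $\langle k\rangle$ are called roots. Identify $2^S$ with the
power set of $S$, and consider the analytic sets
$$\IF_k=\{x\subseteq S:\exists y\in\omega^\omega\
(y(0)=k\ \&\ \forall n>0\ \ y\rest n\in x)\},\qquad
\IF=\bigcup_{k\in\omega}\IF_k.$$

\begin{definition}
A tag is a countable ordinal or the symbol $\infty$, which is larger than
all ordinals. A tagging is a tag-valued function $h$, defined on a subset
of $S$ closed under nonempty initial segments, such that for
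$s,s\cat n\in\dom(h)$,
$$h(s\cat n)<h(s)\quad\text{ or }\quad h(s\cat n)=h(s)\in\{0,\infty\}.$$
A condition is a tagging defined on all roots and on finitely many other
sequences. We write $q\leq p$ if $q$ extends $p$.

Let $\omega\leq\alpha<\omega_1$. An $\alpha$-condition is a condition
with values in $\alpha\cup\{\infty\}$. For an $\alpha$-condition $p$, let
$\Omega(p,\alpha)$ be the set of taggings $h:S\to\alpha\cup\{\infty\}$
extending $p$. Put $T(h)=\{s\in S:h(s)\neq0\}$. For $B\subseteq 2^S$ we
write $p\Vdash_\alpha B$ if $T(h)\in B$ for comeager many
$h\in\Omega(p,\alpha)$.
\end{definition}

Here $\Omega(p,\alpha)$ is a nonempty closed subspace of a countable power
of the discrete space $\alpha\cup\{\infty\}$, so it is Polish. The sets
$\Omega(q,\alpha)$, for $\alpha$-conditions $q\leq p$, form a countable
clopen base, and $T$ is continuous. There are no isolated points if some
root has a tag larger than $1$.

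If $p(\langle k\rangle)$ is an ordinal, then $T(h)\notin\IF_k$ for all
$h\in\Omega(p,\alpha)$. If $p(\langle k\rangle)=\infty$, then
$p\Vdash_\alpha\IF_k$, because for comeager many $h$ each sequence tagged
$\infty$ has an immediate successor tagged $\infty$.

For $\xi<\omega_1$ put $\theta_\xi=\omega\cdot(1+\xi)$. We write
$p\sim_\xi p'$ if $\dom(p)=\dom(p')$ and, for every $s$ in this domain,
the tags $p(s)$ and $p'(s)$ are equal or both at least $\theta_\xi$.

\begin{lemma}[Steel \cite{Steel}]\label{steel}
Suppose that $1\leq\xi<\omega_1$ and $\alpha,\alpha'\geq\theta_\xi$. Let
$p$ be an $\alpha$-condition and $p'$ an $\alpha'$-condition with
$p\sim_\xi p'$. Then
\begin{enumerate}
\item for every $\eta<\xi$ and every $\alpha$-condition $q\leq p$ there is
an $\alpha'$-condition $q'\leq p'$ with $q'\sim_\eta q$,
\item for every $\bP^0_\xi$ set $B\subseteq2^S$, we have
$p\Vdash_\alpha B$ if and only if $p'\Vdash_{\alpha'}B$.
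\end{enumerate}
\end{lemma}

\begin{proof}
We include the argument, since our setting differs slightly from Steel's.

(1) Let $E$ be the finite set $\dom(q)\setminus\dom(p)$. Extend $p'$ to
$s\in E$ as follows. If $q(s)<\theta_\eta$, put $q'(s)=q(s)$. Otherwise
put $q'(s)=\theta_\eta+k$, where $k$ is largest such that $s$ has an
extension $u\in E$ of length $|s|+k$ with $q(u)\geq\theta_\eta$. Then
$q'\sim_\eta q$, and for $s\in E$ we have $q'(s)<\theta_\xi$ and
$q'(s)\leq q(s)$.

To see that $q'$ is a tagging, let $v$ be the immediate predecessor of
$s\in E$. If $q(v)<\theta_\eta$, the tags of $v$ and $s$ are the same in
$q'$ as in $q$. So assume that $q(v)\geq\theta_\eta$. If $v\in E$, then
$q'(s)<q'(v)$ by definition. If $v\in\dom(p)$, then either
$p'(v)\geq\theta_\xi>q'(s)$, or $p'(v)=p(v)$ is a nonzero ordinal and
$q'(s)\leq q(s)<p'(v)$.

(2) We use induction on $\xi$. By symmetry it is enough to show that
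$p\nVdash_\alpha B$ implies $p'\nVdash_{\alpha'}B$.

If $\xi=1$, then $B$ is closed. So there is an $\alpha$-condition
$q\leq p$ such that no $x\subseteq S$ with
$x\cap\dom(q)=\{s:q(s)\neq0\}$ belongs to $B$. Take $q'\sim_0q$ from (1).
It has the same zeros as $q$, so $T$ maps $\Omega(q',\alpha')$ outside
$B$.

If $\xi>1$, write $2^S\setminus B=\bigcup_nB_n$ with
$B_n\in\bP^0_{\eta_n}$ and $1\leq\eta_n<\xi$. Some $T^{-1}(B_n)$ is
nonmeager in $\Omega(p,\alpha)$, so $q\Vdash_\alpha B_n$ for some
$\alpha$-condition $q\leq p$. Take $q'\sim_{\eta_n}q$ from (1). By the
induction hypothesis $q'\Vdash_{\alpha'}B_n$, so
$p'\nVdash_{\alpha'}B$.
\end{proof}

For a Borel set $B$ we write $p\Vdash B$ if $p\Vdash_\alpha B$ for all
sufficiently large $\alpha<\omega_1$. Suppose that $B\in\bP^0_\xi$. By
Lemma \ref{steel}, $p\Vdash B$ can be tested at any
$\alpha\geq\theta_\xi$ for which $p$ is an $\alpha$-condition, and it
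depends only on the $\sim_\xi$-class of $p$.

For a tag $a$, let $p_a$ be the condition which is defined only on the
roots and tags each of them with $a$.

\section{Tagged trees and the size of $\sn$}

In this section we show that an analytic set which contains many
well-founded tagged trees also contains many ill-founded ones. In both
cases ``many'' refers to category in $\aleph_1$ Polish spaces that do not
depend on the analytic set.

\begin{theorem}\label{main}
There is a set $X\subseteq2^S$ with $|X|\leq\non(\M)$ such that every
analytic set containing $X\setminus\IF$ meets $X\cap\IF$. In particular,
$$\sn\leq\non(\M).$$
\end{theorem}

\begin{proof}
The main step is the following lemma. Its proof adapts Steel's argument
that his forcing preserves admissibility \cite{Steel}.

\begin{lemma}\label{over}
Suppose that $A\subseteq2^S$ is analytic and that $p$ is a condition such
that $p\Vdash B$ for every Borel set $B\supseteq A$. Then
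$p\Vdash_\alpha A$ for some $\alpha<\omega_1$.
\end{lemma}

\begin{proof}
Write
$$A=\bigcup_{y\in\omega^\omega}\bigcap_{n\in\omega}A_{y\rest n},$$
where $A_u$ is closed for each $u\in\omega^{<\omega}$. By recursion on
$\beta<\omega_1$ define Borel sets
$$A^\beta_u=A_u\cap\bigcap_{\gamma<\beta}\ \bigcup_{n\in\omega}
A^\gamma_{u\cat n}.$$
They decrease with $\beta$. If $x\in A_{y\rest n}$ for all $n$, then, by
induction on $\beta$, $x\in A^\beta_{y\rest n}$ for all $n$. Hence
$A\subseteq A^\beta_\emptyset$ for every $\beta$.

Say that a condition $q$ secures $u$ if $q\Vdash A^\beta_u$ for all
$\beta<\omega_1$. This property passes to extensions of $q$. By
assumption, $p$ secures $\emptyset$. We claim that
\begin{equation}\label{step}
\text{if $q$ secures $u$, then some $r\leq q$ secures some $u\cat n$.}
\end{equation}

For each $\beta$ choose $\xi(\beta)\geq1$ such that
$A^\beta_v\in\bP^0_{\xi(\beta)}$ for all $v$. Let $C$ be the set of limit
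ordinals $\delta<\omega_1$ such that $q$ is a $\delta$-condition and
$\theta_{\xi(\beta)}<\delta$ for all $\beta<\delta$. This set is closed
and unbounded.

Fix $\delta\in C$. Since $q\Vdash A^{\delta+1}_u$ and
$A^{\delta+1}_u\subseteq\bigcup_nA^\delta_{u\cat n}$, there are
$q_\delta\leq q$ and $n_\delta$ with
$q_\delta\Vdash A^\delta_{u\cat n_\delta}$. Let $r_\delta$ be obtained
from $q_\delta$ by changing every tag $\geq\delta$ to $\infty$. Then
$r_\delta$ is a $\delta$-condition and $r_\delta\leq q$. For
$\beta<\delta$ we have $q_\delta\Vdash A^\beta_{u\cat n_\delta}$ and
$r_\delta\sim_{\xi(\beta)}q_\delta$. By Lemma \ref{steel},
$$\forall\beta<\delta\quad r_\delta\Vdash A^\beta_{u\cat n_\delta}.$$

Now $r_\delta\setminus q$ is a finite function, so its ordinal values are
bounded below $\delta$. By Fodor's lemma one bound works for stationarily
many $\delta$. Only countably many pairs $(r_\delta,n_\delta)$ obey a
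given bound. Therefore $(r_\delta,n_\delta)$ has the same value $(r,n)$
for uncountably many $\delta$, and $r$ secures $u\cat n$. This proves
\eqref{step}.

For each $\alpha$ there are only countably many $\alpha$-conditions below
$p$, and each of them has finitely many tags outside $p$. Closing off in
$\omega$ steps, we find $\alpha\geq\theta_1$ such that $p$ is an
$\alpha$-condition and \eqref{step} holds within the set of
$\alpha$-conditions below $p$. For every $\alpha$-condition $q\leq p$ and
every $u$ secured by $q$, the set
$$\bigl(\Omega(p,\alpha)\setminus\Omega(q,\alpha)\bigr)\cup
\bigcup\{\Omega(r,\alpha): r\leq q \text{ is an $\alpha$-condition
securing some } u\cat n\}$$
is then open and dense in $\Omega(p,\alpha)$.

Let $h$ belong to all of these countably many sets. By recursion we get
$y\in\omega^\omega$ and $\alpha$-conditions
$p=q_0\geq q_1\geq\cdots$, all extended by $h$, such that $q_n$ secures
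$y\rest n$. In particular $q_n\Vdash_\alpha A_{y\rest n}$. As
$A_{y\rest n}$ is closed and $T$ is continuous, $T$ maps all of
$\Omega(q_n,\alpha)$ into $A_{y\rest n}$. So $T(h)\in A$, and we have
shown that $p\Vdash_\alpha A$.
\end{proof}

We can now define $X$. The least size of a nonmeager set is $\non(\M)$ in
every nonempty Polish space without isolated points. So for
$\omega\leq\alpha<\omega_1$ we can choose sets $N_\alpha$ and
$N'_\alpha$, of size $\non(\M)$, such that
\begin{enumerate}
\item $N_\alpha\subseteq\Omega(p_\alpha,\alpha+1)$ is nonmeager in every
nonempty open subset of this space,
\item $N'_\alpha\subseteq\Omega(p_\infty,\alpha)$ is nonmeager and
$T[N'_\alpha]\subseteq\IF$.
\end{enumerate}
Note that $T[N_\alpha]\cap\IF=\emptyset$. Let
$$X=\bigcup_{\omega\leq\alpha<\omega_1}
\bigl(T[N_\alpha]\cup T[N'_\alpha]\bigr).$$
Then $|X|\leq\aleph_1\cdot\non(\M)=\non(\M)$.

Suppose that $A\supseteq X\setminus\IF$ is analytic. In
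$\Omega(p_\alpha,\alpha+1)$ the set $T^{-1}(A)$ has the Baire property and
contains $N_\alpha$. Thus $p_\alpha\Vdash_{\alpha+1}A$ for every infinite
$\alpha<\omega_1$.

Let $B\supseteq A$ be Borel, say $B\in\bP^0_\xi$, and take
$\alpha=\theta_\xi$. Then $p_\alpha\Vdash B$ and
$p_\alpha\sim_\xi p_\infty$, so $p_\infty\Vdash B$. By Lemma \ref{over}
there is $\alpha$ with $p_\infty\Vdash_\alpha A$. Since $N'_\alpha$ is
nonmeager, $A$ meets $T[N'_\alpha]\subseteq X\cap\IF$.

It follows that $X\setminus\IF$ is in $\bP^1_1(X)$ but not in
$\bS^1_1(X)$.
\end{proof}

\section{Images of $\sigma$-sets and Mauldin's question}

In this section we determine, under CH, which sets are images of
$\sigma$-sets, and we apply the answer to a set of tagged trees. Recall
that a Borel function from a set of reals into $2^\omega$ extends to a
Borel function on the whole space \cite[12.2]{Kechris}.

\begin{theorem}\label{char}
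Assume CH. For $W\subseteq2^\omega$ the following are equivalent:
\begin{enumerate}
\item no Borel function maps $W$ onto $2^\omega$,
\item $W$ is a continuous one-to-one image of a $\sigma$-set,
\item $W$ is a Borel image of a set of reals of countable Borel order.
\end{enumerate}
\end{theorem}

\begin{proof}
$(2)\rightarrow(3)$ is trivial.

\medskip

$(3)\rightarrow(1)$. This is Rec{\l}aw's theorem, and it does not need CH.
If (3) holds and (1) fails, there is a Borel function $f$ from a set $X$
with $\ord(X)=\xi<\omega_1$ onto $2^\omega$. Let $U$ be a universal
$\bS^0_\xi$ set. The set $\{x\in X:(f(x),x)\notin U\}$ is relatively
Borel, so it equals $(U)_v\cap X$ for some $v\in2^\omega$. Any $x$ with
$f(x)=v$ gives a contradiction.

\medskip

$(1)\rightarrow(2)$. We attach to each $w\in W$ a set $y$ which codes
whether $(w,y)$ belongs to various Borel sets. The method is Solovay's
almost disjoint coding \cite{JS}. The idea of coding along a real which
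the relevant dense sets do not mention comes from Kumabe--Slaman forcing
(see \cite{SS}). The three lemmas below are theorems of ZFC.

Let $Y$ be the power set of $2^{<\omega}$ with the Cantor topology. For
$z\in2^\omega$ consider the $F_\sigma$ set
$$U_z=\{y\in Y:\forall^\infty m\ \ z\rest m\notin y\}.$$

\begin{definition}
A box is a triple $c=(n,s,F)$, where $n\in\omega$, $s\subseteq2^{<n}$ and
$F\subseteq2^\omega$ is finite. We say that $c$ mentions the members of
$F$, and we put
$$[c]=\{y\in Y: y\cap2^{<n}=s\ \&\ \forall z\in F\ \forall m\geq n\ \
z\rest m\notin y\}.$$
Boxes $c$ and $d$ are compatible if $[c]\cap[d]\neq\emptyset$.
\end{definition}

The set $[c]$ is compact, $s\in[c]$, and $[c]\subseteq U_z$ for $z\in F$.
Let $c=(n,s,F)$ and $d=(m,t,G)$ with $n\leq m$. Then $c$ and $d$ are
compatible if and only if $t\in[c]$. In that case their meet
$c\wedge d=(m,t,F\cup G)$ satisfies $[c\wedge d]=[c]\cap[d]$.

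The boxes form a standard Borel space. A \emph{family} is a Borel set
$\A$ of pairs $(w,c)$, with $w\in2^\omega$ and $c$ a box, all of whose
sections $\A(w)$ are countable. Put
$[\A](w)=\bigcup\{[c]:c\in\A(w)\}$. By the Lusin--Novikov theorem
\cite[18.10]{Kechris}, a Borel set with countable sections is a countable
union of Borel graphs. Hence quantification over $\A(w)$ preserves
Borelness, and closing each $\A(w)$ under meets produces a family.

A family $\C$ is a \emph{base} if each $\C(w)$ contains all boxes
$(n,s,\emptyset)$ and is closed under meets. For a base $\C$ and
$H\subseteq2^\omega$ let
$$P^{\C,H}(w)=\{(n,s,F\cup G):(n,s,F)\in\C(w),\ G\in[H]^{<\omega}\}.$$
This set is also closed under meets. A family $\D$ is \emph{predense} in
$P=P^{\C,H}$ if, for every $w$, we have $\D(w)\subseteq P(w)$ and each
member of $P(w)$ is compatible with a member of $\D(w)$.

The first lemma is a parametrized Baire property. The induction follows
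the pattern of Fremlin's lemma on Borel sets with meager sections
\cite[Lemma 1.3]{BJ}.

\begin{lemma}\label{baire}
Suppose that $\C$ is a base, $H$ is $\sigma$-compact and
$B\subseteq2^\omega\times Y$ is Borel. There are families $\A$, $\A'$ and
$\D_i$, $i\in\omega$, such that
\begin{enumerate}
\item $\A\cup\A'$ and all $\D_i$ are predense in $P=P^{\C,H}$,
\item $[\A](w)\cap[\A'](w)=\emptyset$ for all $w$,
\item if $y\in\bigcap_i[\D_i](w)$, then $(w,y)\in B$ if and only if
$y\in[\A](w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
First let $\A$ be any family with $\A(w)\subseteq P(w)$ for all $w$. We
find a family $\A'$ such that $\A\cup\A'$ is predense and (2) holds.

Write $H$ as an increasing union of compact sets $L_l$. For
$c=(n,s,F)\in\C(w)$ and $k,l\in\omega$, let $Z(w,c,k,l)$ be the set of
$\bar z\in(L_l)^k$ such that the box
$$(n,s,F\cup\{z_0,\dots,z_{k-1}\})$$
is compatible with no member of $\A(w)$. Compatibility with a fixed box
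is a clopen condition on $\bar z$, so $Z(w,c,k,l)$ is compact. The
relation $\bar z\in Z(w,c,k,l)$ is Borel.

A Borel set with compact sections has a Borel projection and a Borel
uniformization \cite[28.8]{Kechris}. So we can select a tuple from each
nonempty $Z(w,c,k,l)$ in a Borel way. Let $\A'(w)$ consist of the boxes
given by the selected tuples. Then (2) holds.

Suppose that $e=(n,s,F\cup G)$, where $c=(n,s,F)\in\C(w)$ and
$G\in[H]^{<\omega}$, is compatible with no member of $\A(w)$. Then
$Z(w,c,|G|,l)\neq\emptyset$ for some $l$. The box selected there has the
same $n$ and $s$ as $e$, so it is compatible with $e$. Thus $\A\cup\A'$
is predense.

It remains to show that every Borel set $B$ satisfies (3) for some family
$\A$ with $\A(w)\subseteq P(w)$ and some predense families $\D_i$. If
$B=O\times[(n,s,\emptyset)]$ with $O$ open, take
$\A=O\times\{(n,s,\emptyset)\}$ and $\D_i=\C$. For a countable union of
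sets, take the union of their families $\A$ and list all their families
$\D_i$. For a complement, replace $\A$ by $\A'$ and add $\A\cup\A'$ to
the list of the $\D_i$.
\end{proof}

\begin{lemma}\label{avoid}
Suppose that no Borel function maps $W$ onto $2^\omega$. Let
$R\subseteq2^\omega\times2^\omega$ be a Borel set with countable sections,
and let $Q\subseteq2^\omega$ be a Cantor set. Then
$Q\not\subseteq\bigcup_{w\in W}(R)_w$.
\end{lemma}

\begin{proof}
Identify $Q$ with $(2^\omega)^\omega$. Cover $R\cap(2^\omega\times Q)$ by
the graphs of Borel functions $f_n:2^\omega\to Q$. For each $n$ choose
$z(n)\in2^\omega$ outside $\{f_n(w)(n):w\in W\}$. Then
$z=\langle z(n):n\in\omega\rangle$ differs from $f_n(w)$ for all $n$ and
all $w\in W$.
\end{proof}

Let $K=\{z\in2^\omega:z(0)=1\}$.

\begin{lemma}\label{code}
Suppose that no Borel function maps $W$ onto $2^\omega$, and let
$B_\beta\subseteq2^\omega\times Y$ be Borel for $\beta<\omega_1$. There
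are reals $z_\beta$, $\beta<\omega_1$, with the following property. For
every $\alpha<\omega_1$, every $w\in W$ and every countable $C\subseteq K$
there is $y\in Y$ such that
\begin{enumerate}
\item for $\beta<\alpha$, $(w,y)\in B_\beta$ if and only if
$y\in U_{z_\beta}$,
\item $y\in U_z$ for all $z\in C$,
\item every $u\in2^{<\omega}$ has an extension in $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a $\subseteq^*$-decreasing sequence
$\langle a_\beta:\beta<\omega_1\rangle$ of subsets of
$\omega\setminus\{0\}$ with each $a_\beta\setminus a_{\beta+1}$ infinite.
Identifying sets with their characteristic functions, put
$$H_\beta=K\cup\{z:z\subseteq^*a_\beta\}.$$
These sets are $\sigma$-compact and decreasing. The difference
$H_\beta\setminus H_{\beta+1}$ contains all infinite subsets of
$a_\beta\setminus a_{\beta+1}$, so it contains a Cantor set.

We define $z_\beta$ and bases $\C_\beta$ by recursion. Writing
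$P_\beta=P^{\C_\beta,H_\beta}$, we maintain that for all $w$ and
$\gamma\leq\beta$,
\begin{equation}\label{nest}
\C_\gamma(w)\subseteq\C_\beta(w)\subseteq P_\beta(w)\subseteq P_\gamma(w).
\end{equation}
Since $H_\beta\subseteq H_\gamma$, the last inclusion holds as soon as
$\C_\beta(w)\subseteq P_\gamma(w)$. Let $\C_0(w)$ consist of the boxes
$(n,s,\emptyset)$, and take unions at limit stages. This preserves
\eqref{nest}.

Given $\C_\beta$, apply Lemma \ref{baire} to $\C_\beta$, $H_\beta$ and
$B_\beta$ to get $\A_\beta$, $\A'_\beta$ and $\D_{\beta,i}$. Let
$$\mathcal E_\beta=\C_\beta\cup\A_\beta\cup\A'_\beta\cup
\bigcup_{i\in\omega}\D_{\beta,i}.$$
By Lemma \ref{avoid} there is $z_\beta\in H_\beta\setminus H_{\beta+1}$
which is not mentioned by any box in
$\bigcup_{w\in W}\mathcal E_\beta(w)$. Let $\A^*_\beta(w)$ consist of all
boxes $(m,t,F\cup\{z_\beta\})$ such that, for some
$(n,s,F)\in\A_\beta(w)$, we have $m\geq n$ and $t\in[(n,s,F)]$. These
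boxes belong to $P_\beta(w)$, and
$[\A^*_\beta](w)\subseteq[\A_\beta](w)$. Let $\C_{\beta+1}(w)$ be the
closure of $\mathcal E_\beta(w)\cup\A^*_\beta(w)$ under meets. It is
contained in $P_\beta(w)$, so \eqref{nest} is preserved.

Observe that for $w\in W$,
\begin{equation}\label{mention}
\text{if $c\in P_{\beta+1}(w)$ mentions $z_\beta$, then
$[c]\subseteq[\A_\beta](w)$.}
\end{equation}
Indeed, since $z_\beta\notin H_{\beta+1}$, there is
$d\in\C_{\beta+1}(w)$ which mentions $z_\beta$ and satisfies
$[c]\subseteq[d]$. The box $d$ is a meet of members of
$\mathcal E_\beta(w)\cup\A^*_\beta(w)$. By the choice of $z_\beta$, one of
these members is in $\A^*_\beta(w)$.

Now fix $\alpha$, $w\in W$ and $C$. By \eqref{nest}, for $\beta<\alpha$
the set $P_\alpha(w)$ contains $\C_{\beta+1}(w)$ and is contained in
$P_{\beta+1}(w)$ and in $P_\beta(w)$. We build boxes
$c_j\in P_\alpha(w)$ with $[c_{j+1}]\subseteq[c_j]$, starting from
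$(0,\emptyset,\emptyset)$. Each step carries out one of the following
countably many tasks, and every task is carried out at some step.

\begin{itemize}
\item[(a)] For $\beta<\alpha$ and $i\in\omega$: take the meet of $c_j$
with a compatible member of $\D_{\beta,i}(w)$.

\item[(b)] For $\beta<\alpha$ and $k\in\omega$: take the meet $(m,t,F)$ of
$c_j$ with a compatible box $a\in\A_\beta(w)\cup\A'_\beta(w)$.

If $a\in\A_\beta(w)$, pass to $(m,t,F\cup\{z_\beta\})$. This box is in
$P_\alpha(w)$, being the meet of $(m,t,F)$ with a member of
$\A^*_\beta(w)$.

If $a\in\A'_\beta(w)$, then $z_\beta\notin F$ by \eqref{mention} and Lemma
\ref{baire}(2). Choose $l\geq m,k$ such that
$z_\beta\rest l\neq z\rest l$ for all $z\in F$, and pass to
$(l+1,t\cup\{z_\beta\rest l\},F)$.

\item[(c)] For $z\in C$: add $z$ to the reals mentioned by $c_j$. This is
allowed because $K\subseteq H_\alpha$.

\item[(d)] For $u\in2^{<\omega}$: if $c_j=(m,t,F)$, choose an extension
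$v$ of $u$ with $|v|\geq m$ which is not an initial segment of any member
of $F$, and pass to $(|v|+1,t\cup\{v\},F)$.
\end{itemize}

By compactness there is $y\in\bigcap_j[c_j]$. Tasks (c) and (d) give (2)
and (3). To check (1), let $\beta<\alpha$. By (a),
$y\in\bigcap_i[\D_{\beta,i}](w)$.

If $(w,y)\in B_\beta$, then $y\in[\A_\beta](w)$, so
$y\notin[\A'_\beta](w)$. The first case therefore occurred in (b), and
$y\in U_{z_\beta}$. If $(w,y)\notin B_\beta$, then
$y\notin[\A_\beta](w)$. The second case then occurred in (b) for every
$k$, and $y\notin U_{z_\beta}$.
\end{proof}

We are ready to derive (2) from (1) in Theorem \ref{char}. Countable sets
are $\sigma$-sets, so by CH we may assume that
$W=\{w_\alpha:\alpha<\omega_1\}$, listed without repetitions. Let
$\langle B_\beta:\beta<\omega_1\rangle$ list all Borel subsets of
$2^\omega\times Y$, and take the reals $z_\beta$ from Lemma \ref{code}.

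Choose $y_\alpha\in Y$ and $r_\alpha\in K$ by recursion. First let
$y_\alpha$ be given by Lemma \ref{code} for $\alpha$, $w_\alpha$ and
$C=\{r_\gamma:\gamma<\alpha\}$. By clause (3) of that lemma, each of the
sets $\{z\in K:y_\gamma\notin U_z\}$, $\gamma\leq\alpha$, is a dense
$G_\delta$ in $K$. Let $r_\alpha$ belong to all of them. Then for all
$\alpha$ and $\beta$,
$$y_\alpha\in U_{r_\beta}\iff\alpha>\beta.$$

Put $X=\{(w_\alpha,y_\alpha):\alpha<\omega_1\}$. The projection maps $X$
one-to-one onto $W$. For every $\beta$, the set $B_\beta\cap X$ is the
union of
$$X\cap\bigl(2^\omega\times(U_{z_\beta}\cap U_{r_\beta})\bigr)$$
and the countable set
$B_\beta\cap\{(w_\alpha,y_\alpha):\alpha\leq\beta\}$. So it is $F_\sigma$
in $X$, and $X$ is a $\sigma$-set.
\end{proof}

No Borel function maps a $\sigma$-set onto the reals. Combining Theorem
\ref{char} with tagged trees, we show that a function with a relatively
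analytic graph can do so.

\begin{theorem}\label{sigma}
Assume CH. There is a $\sigma$-set $X$ such that
\begin{enumerate}
\item some function whose graph is relatively analytic in
$X\times2^\omega$ maps $X$ onto $2^\omega$,
\item $\bS^1_n(X)\neq\bP^1_n(X)$ for every $n\geq1$,
\item $\bS^1_1(X)\cap\bP^1_1(X)\neq\mathrm{Borel}(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Consider the analytic set
$$E=\{(x,v)\in2^S\times2^\omega:\forall k\ \ x\in\IF_{2k+v(k)}\}.$$
For $v\in2^\omega$ and $\omega\leq\lambda<\omega_1$, let $p_{v,\lambda}$
be the condition, defined only on the roots, which tags
$\langle2k+v(k)\rangle$ with $\infty$ and $\langle2k+1-v(k)\rangle$ with
$\lambda$ for every $k$. Then $(E)_{T(h)}=\{v\}$ for comeager many
$h\in\Omega(p_{v,\lambda},\lambda+1)$.

Let $\langle v_\alpha:\alpha<\omega_1\rangle$ list $2^\omega$, and let
$\langle g_\alpha:\alpha<\omega_1\rangle$ list the Borel functions from
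$2^S$ to $2^\omega$. Choose $\xi_\alpha\geq1$ such that all the sets
$\{x:g_\alpha(x)\neq b\}$, $b\in2^\omega$, are $\bP^0_{\xi_\alpha}$. We
define $b_\alpha\in2^\omega$ and $w_\alpha\in2^S$ by recursion.

The fibers of $g_\alpha\circ T$ are disjoint Borel sets, so only countably
many of them are nonmeager in $\Omega(p_\infty,\theta_{\xi_\alpha})$.
Hence we can choose
$b_\alpha\notin\{g_\alpha(w_\gamma):\gamma<\alpha\}$ such that
$$p_\infty\Vdash\{x:g_\alpha(x)\neq b_\alpha\}.$$
Next take a countable $\lambda\geq\theta_{\xi_\beta}$ for all
$\beta\leq\alpha$. For these $\beta$ we have
$p_{v_\alpha,\lambda}\sim_{\xi_\beta}p_\infty$, so by Lemma \ref{steel},
$$p_{v_\alpha,\lambda}\Vdash_{\lambda+1}\{x:g_\beta(x)\neq b_\beta\}.$$
By the Baire category theorem there is $w_\alpha$ such that
$(E)_{w_\alpha}=\{v_\alpha\}$ and $g_\beta(w_\alpha)\neq b_\beta$ for all
$\beta\leq\alpha$.

Let $W=\{w_\alpha:\alpha<\omega_1\}$. Then $b_\beta\notin g_\beta[W]$ for
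every $\beta$, so no Borel function maps $W$ onto $2^\omega$. By the proof
of Theorem \ref{char}, there is a $\sigma$-set $X\subseteq2^S\times Y$
whose projection is $W$. For $x=(w,y)\in X$ let $f(x)$ be the unique $v$
with $(w,v)\in E$. This function witnesses (1).

For (2), let $U\subseteq2^\omega\times(2^S\times Y)$ be a universal
$\bS^1_n$ set and put
$$D=\{x\in X:(f(x),x)\in U\}.$$
A point $x=(w,y)$ of $X$ is in $D$ if and only if
$\exists v\,((w,v)\in E\ \&\ (v,x)\in U)$. So $D\in\bS^1_n(X)$. If
$X\setminus D=(U)_v\cap X$ for some $v$, then any $x$ with $f(x)=v$ gives
a contradiction. Thus $D\notin\bP^1_n(X)$.

For (3), the sets $\{x\in X:f(x)(k)=i\}$ are relatively analytic for
$i=0,1$, and hence also relatively coanalytic. If all of them were
relatively Borel, then $f$ would be a Borel function from a $\sigma$-set
onto $2^\omega$. This contradicts the implication $(3)\rightarrow(1)$ of
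Theorem \ref{char}.
\end{proof}

\medskip
\noindent{\bf Remarks and questions}
\medskip

(1) Theorem \ref{main} and Zapletal's lower bound give
$\mathfrak b\leq\sn\leq\non(\M)$. In particular $\sn=\aleph_1$ in every
model of $\non(\M)=\aleph_1$, however that model is obtained.

(2) Theorems \ref{char} and \ref{sigma} are not provable in ZFC. It is
consistent that every uncountable set of reals has Borel order $\omega_1$
\cite{Length}. In such a model all $\sigma$-sets are countable and CH
fails. So a set of size $\aleph_1$ satisfies (1) of Theorem \ref{char},
but not (3).

(3) Does ZFC prove that there is a set of reals $X$ with
$|X|\leq\non(\M)$ and $\bS^1_2(X)\neq\bP^1_2(X)$?

(4) Does Martin's Axiom imply that some $\sigma$-set has a relatively
analytic subset which is not relatively Borel?

\end{document}
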